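\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eb}{\overline{e}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\less}{\setminus}

\begin{document}

\title{Gallai-Ramsey numbers of odd cycles with the optimal number of chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\mathcal F$ of graphs, the Gallai-Ramsey number $GR_k(\mathcal F)$ is the smallest $N$ for which every $k$-edge-coloring of $K_N$ has a rainbow triangle or a monochromatic member of $\mathcal F$. Let $\Theta^t_m$ be the family of graphs consisting of a cycle $C_m$ and $t$ chords. Zhang, Song and Chen proved that $GR_k(\Theta^1_{2n+1})=n\cdot2^k+1$ for $n\ge3$. We prove that $GR_k(\Theta^t_{2n+1})=n\cdot 2^k+1$ for all $k\ge1$, $n\ge2$ and $0\le t\le n(n-2)$. This range of $t$ is best possible for every $k\ge3$ and every $n\ge2$: with one more chord the value is exactly $n\cdot2^k(5/4)^{\lfloor (k-1)/2\rfloor}+1$. We also determine the Gallai-Ramsey number of every list of odd cycles.
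\medskip

\noindent{\bf Keywords}: Gallai coloring, Ramsey theory, odd cycles, chords

\noindent{\bf 2020 Mathematics Subject Classification}: 05C55; 05D10; 05C38
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $[k]:=\{1,\dots,k\}$. A \emph{chord} of a cycle is an edge that has both ends on the cycle and does not belong to it. We write $\Theta^t_m$ for the family of graphs consisting of $C_m$ and $t$ chords, so that $\Theta^0_m=\{C_m\}$. The Ramsey number $R_k(H)$ is the smallest $N$ for which every $k$-coloring of the edges of $K_N$ has a monochromatic $H$.

Start with a monochromatic $K_{2n}$, and repeatedly join two copies of the current coloring in a new color. This doubling construction gives $R_k(C_{2n+1})\ge n\cdot2^k+1$, and a conjecture attributed to Bondy and Erd\H os \cite{BE} asserts equality for $n\ge2$. Equality holds when $n$ is large in terms of $k$ \cite{JS} and fails when $k$ is large in terms of $n$ \cite{DJ}. In fact the growth in $k$ is superexponential \cite{St}.
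\medskip

A \emph{Gallai $k$-coloring} is a coloring of the edges of a complete graph with colors from $[k]$ in which no triangle receives three colors. For graphs or families $\mathcal F_1,\dots,\mathcal F_k$, let $GR(\mathcal F_1,\dots,\mathcal F_k)$ be the smallest $N$ for which every Gallai $k$-coloring of $K_N$ has, for some $i$, a member of $\mathcal F_i$ in color $i$. The diagonal case is denoted by $GR_k(\mathcal F)$. The basic tool for these numbers is Gallai's decomposition.

\begin{thm}[\cite{Ga,GS}]\label{Gallai}
The vertex set of a Gallai-colored complete graph of order at least two has a partition into at least two parts such that any two parts are joined in a single color, and at most two colors occur between parts.
\end{thm}

The doubling construction is a Gallai coloring. For triangles it is not optimal, since Chung and Graham \cite{CG} showed that $GR_k(C_3)=2^k(5/4)^{\lfloor k/2\rfloor}+1$. For longer odd cycles it is optimal. After results on short cycles such as \cite{FM,BS}, this was proved by Zhang, Song and Chen, who also obtained one chord.

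\begin{thm}[\cite{ZSC}]\label{old}
Let $k\ge1$. Then $GR_k(C_{2n+1})=n\cdot2^k+1$ for $n\ge2$, and $GR_k(\Theta^1_{2n+1})=n\cdot2^k+1$ for $n\ge3$.
\end{thm}

The statement for $C_{2n+1}$ also appears in \cite{WMMSZ}. For $n=2$ a single chord already changes the answer; see Li and Wang \cite{LW}. For two colors and long cycles, Skokan and Stein \cite{SS} showed that linearly many prescribed chords can be added without changing the Ramsey number, provided that the resulting graph has bounded degree and is almost bipartite.

We determine how many chords Theorem~\ref{old} can accommodate.

\begin{thm}\label{main}
For all $k\ge1$ and $n\ge2$,
\[
GR_k(\Theta^t_{2n+1})=\begin{cases}
n\cdot2^k+1&\text{if }0\le t\le n(n-2),\\
n\cdot2^k\,(5/4)^{\lfloor (k-1)/2\rfloor}+1&\text{if }t=n(n-2)+1.
\end{cases}
\]
\end{thm}

Thus for $k\ge3$ we have $GR_k(\Theta^t_{2n+1})=n\cdot2^k+1$ if and only if $t\le n(n-2)$. The exceptional behavior of $\Theta^1_5$ is the case $n=2$ of this threshold. For $k=2$ we do not determine the exact threshold, but $n(n-2)$ is asymptotically optimal. Indeed, by Hoeffding's inequality and a union bound, in a typical $2$-coloring of $K_{4n+1}$ every set of $2n+1$ vertices spans $n^2+O(n^{3/2})$ edges of each color.

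The proof also gives off-diagonal values. For $k\ge1$ and $\ell\ge0$ put
\[
F_n(k,\ell):=n\cdot2^k\,(5/4)^{\lfloor\min\{\ell,\,k-1\}/2\rfloor}.
\]

\begin{thm}\label{off}
Let $k\ge1$ and $n\ge2$.
\begin{enumerate}
\item[\rm(a)] If $0\le t_1,\dots,t_k\le(n-1)^2$, and exactly $\ell$ of the $t_i$ equal $(n-1)^2$, then
\[GR(\Theta^{t_1}_{2n+1},\dots,\Theta^{t_k}_{2n+1})=F_n(k,\ell)+1.\]
\item[\rm(b)] If $n=n_1\ge\dots\ge n_k\ge1$, and exactly $\ell$ of the $n_i$ equal $1$, then
\[GR(C_{2n_1+1},\dots,C_{2n_k+1})=F_n(k,\ell)+1.\]
\end{enumerate}
\end{thm}

Theorem~\ref{main} is the diagonal case of (a). Part (b) and the theorem of Chung and Graham together cover all lists of odd cycles.
\medskip

From now on $n\ge2$ is fixed. For a set $S$ of vertices of a graph $G$, let $e(S)$ and $\eb(S)$ be the numbers of edges and non-edges of $G[S]$, and let $\Db(S)$ be the maximum degree of the complement of $G[S]$. A cycle $C$ is \emph{rich} if it has length $2n+1$ and at least $(n-1)^2$ chords. For a cycle of this length, this means that
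\[
e(V(C))\ge n^2+2,\qquad\text{or equivalently}\qquad \eb(V(C))\le n^2+n-2 .
\]
A \emph{monochromatic rich cycle} is a rich cycle in the graph formed by one color. Most of the work lies in the next two theorems, which are proved in Sections~\ref{S2} and~\ref{S3}.

\begin{thm}\label{one}
Let $S$ be a set of vertices of a graph $G$ with $\eb(S)\le 2n(|S|-2n)-n$. Assume that this inequality is strict or that $|S|\le4n-2$. Then $G$ has a rich cycle, or $G$ or its complement contains $K_{n,n+1}$.
\end{thm}

\begin{thm}\label{two}
Let the edges of a complete multipartite graph $G$ be colored red and blue so that any two classes are joined in a single color. Assume that
\begin{enumerate}
\item[\rm(i)] all classes are singletons and $|G|\ge4n+1$, or
\item[\rm(ii)] all classes have at most $n$ vertices and $|G|\ge7n+2$.
\end{enumerate}
Then $G$ has a monochromatic rich cycle.
\end{thm}

Section~\ref{S4} deduces Theorem~\ref{off} by induction on $k$. Two devices used there are taken from \cite{ZSC}: setting aside small sets $X_i$ that are joined to the remaining vertices in color $i$, and recoloring small sets to eliminate a color. The lower bounds combine doubling with the pentagon substitution familiar from \cite{CG,LW}.
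\medskip

It remains to fix some terms and to state the results that we quote. Disjoint sets are \emph{anti-complete} if no edge joins them, and \emph{$i$-complete} (red-complete, and so on) if all pairs between them are edges of color $i$. The join of two graphs is denoted by $\vee$. Let $H_{s,m,a}:=K_a\vee(K_{m-2a}\cup\overline{K}_{s-m+a})$.

\begin{thm}[Kopylov \cite{Ko}; see {\cite[Theorem 1.3]{FKLV}}]\label{Kop}
Let $s\ge m\ge5$. A $2$-connected graph of order $s$ with no cycle of length at least $m$ has at most $\max\{e(H_{s,m,2}),e(H_{s,m,\lfloor(m-1)/2\rfloor})\}$ edges, with equality only if it is one of these two graphs.
\end{thm}

\begin{thm}[Bondy \cite{Bo}]\label{Bondy}
If $C$ is a longest cycle in a graph of order $s$, and $C$ has length $c$, then at most $c(s-c)/2$ edges have an end outside $C$.
\end{thm}

\begin{thm}[H\"aggkvist, Faudree and Schelp \cite{HFS}]\label{HFS}
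A non-bipartite Hamiltonian graph of order $s$ with more than $(s-1)^2/4+1$ edges has cycles of all lengths $3,\dots,s$.
\end{thm}

\begin{thm}[Ore \cite{O1,O2}]\label{Ore}
Let $G$ have order $s\ge4$.
\begin{enumerate}
\item[\rm(a)] If $G$ is not Hamiltonian, then the ends of any Hamiltonian path have degree sum at most $s-1$.
\item[\rm(b)] If $G$ has at most $s-4$ non-edges, then any two vertices are the ends of a Hamiltonian path.
\end{enumerate}
\end{thm}

\begin{lem}\label{basic}
Each of the following graphs has a rich cycle:
\begin{enumerate}
\item[\rm(a)] a complete multipartite graph of order at least $2n+1$ whose classes have at most $n$ vertices;
\item[\rm(b)] $K_{n,n}$ together with a vertex that has a neighbor on each side, and in particular $K_{n,n+1}$ with an edge added to its larger side.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), any $2n+1$ vertices induce a graph of minimum degree at least $n+1$. It is Hamiltonian by Dirac's theorem and has at least $(2n+1)(n+1)/2\ge n^2+2$ edges. The graph in (b) is Hamiltonian and has at least $n^2+2$ edges.
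\end{proof}

\section{Proof of Theorem~\ref{one}}\label{S2}

Suppose that $G$ has no rich cycle and that neither $G$ nor its complement contains $K_{n,n+1}$. Call a cycle \emph{long} if its length is at least $2n+1$. Call $U\subseteq V(G)$ \emph{admissible} if $G[U]$ has a long cycle and
\begin{equation}\label{adm}
\eb(U)<\beta(|U|-\beta)-n\quad\text{for some integer }\beta\ge\Db(U).
\end{equation}
We find an admissible set, and then obtain a contradiction from a minimal one.

\begin{claim}
There is an admissible set.
\end{claim}

\begin{proof}
Deleting from $S$ a vertex with at least $2n$ non-neighbors in $S$ preserves the hypotheses, so we may assume that $\Db(S)\le2n-1$. Put $s:=|S|$ and $y:=s-2n$. Then $0\le\eb(S)\le2ny-n$, so $y\ge1$. If $\eb(S)<2ny-n$, then \eqref{adm} holds with $\beta=2n$. Otherwise $s\le4n-2$, and \eqref{adm} holds with $\beta=2n-1$, since $(2n-1)(y+1)=2ny+(4n-1-s)$. So suppose that $G[S]$ has no long cycle.

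If $G[S]$ is not $2$-connected, then after deleting a suitable vertex we can split the rest of $S$ into nonempty anti-complete sets $A,B$ with $|A|\le|B|\le2n-1$. As $|A|+|B|=y+2n-1$, we have $|A|\ge y$ and $\eb(S)\ge|A||B|\ge y(2n-1)$. Hence $y\ge n$. It follows that $|A|\ge n$ and $|B|\ge n+1$, so the complement of $G$ contains $K_{n,n+1}$.

Thus $G[S]$ is $2$-connected. The numbers of non-edges of $H_{s,2n+1,2}$ and $H_{s,2n+1,n}$ are
\[
2ny-n+\tfrac12(y-2)(y-3)+3(n-2)\qquad\text{and}\qquad 2ny-n+\tfrac12(y-n)(y-n-1).
\]
Both are at least $\eb(S)$, and the first is larger than $\eb(S)$ unless $n=2$. By Theorem~\ref{Kop}, $G[S]=H_{s,2n+1,n}$. This graph contains $K_{n,n+1}$, a contradiction.
\end{proof}

Let $U$ be a minimal admissible set, and now put $s:=|U|$. Let $C$ be a longest cycle of $G[U]$, and let $c$ be its length.

\begin{claim}\label{circ}
$s\ge c\ge2n+3$.
\end{claim}

\begin{proof}
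By \eqref{adm}, $\eb(U)\le s^2/4-n-1$. Put $j:=s-c$. By Theorem~\ref{Bondy}, at least $cj/2+\binom j2$ non-edges of $G[U]$ have an end outside $C$. Hence
\[
\eb(V(C))\le\frac{c^2}4-n-1-\frac{j(j-2)}4\le\frac{c^2+1}4-n-1 .
\]
If $c=2n+1$, then $\eb(V(C))<n^2$ and $C$ is rich.

Suppose that $c=2n+2$. Then $G':=G[V(C)]$ has at most $n^2+n$ non-edges, and so at least $(n+1)^2$ edges. It is not $K_{n+1,n+1}$, so it is not bipartite. By Theorem~\ref{HFS} it has a cycle $C'$ of length $2n+1$. Choose $C'$ so that the omitted vertex $v$ has as many non-neighbors in $G'$ as possible. If $v$ has at least two, then $C'$ is rich. Otherwise, for all but at most two vertices $w$ of $C'$, the vertex $v$ is adjacent to both neighbors of $w$ on $C'$ and can replace $w$. Each such $w$ has at most one non-neighbor in $G'$, by the choice of $C'$. Thus $\eb(V(C'))\le(2n-1)+1\le n^2+n-2$, and again $C'$ is rich.
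\end{proof}

Let $d$ be the minimum degree of $G[U]$, let $L$ be the set of vertices of degree $d$ in $G[U]$, and put $b:=\Db(U)=s-1-d$. If $b\ge(s-1)/2$, then $\beta(s-\beta)\le b(s-b)$ for all integers $\beta\ge b$. In that case \eqref{adm} gives
\begin{equation}\label{sharp}
\eb(U)<b(d+1)-n\qquad\text{and}\qquad \eb(U\less u)<bd-n\quad\text{for all }u\in L.
\end{equation}

\begin{claim}\label{through}
Every long cycle of $G[U]$ contains $L$. In particular, $d\ge2$.
\end{claim}

\begin{proof}
By the minimality of $U$, it suffices to check \eqref{adm} for $U\less u$, where $u\in L$. If $b\ge(s-1)/2$, take $\beta=b$ and use \eqref{sharp}. If $b\le(s-2)/2$, take $\beta=\lfloor(s-1)/2\rfloor$. Since $s\ge2n+3$,
\[
\eb(U\less u)\le\frac{(s-2)b}2\le\frac{(s-2)^2}4<\frac{s(s-2)}4-n\le\beta(s-1-\beta)-n.\qedhere
\]
\end{proof}

\begin{claim}\label{rot}
We have $d\le n$, and every vertex of $L$ has at least $d-1$ neighbors in $L$.
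\end{claim}

\begin{proof}
Fix $u\in L$ and let $H:=G[U\less u]$. Then $H$ has no long cycle. Among the longest paths of $H$, choose $v_1\dots v_p$ so that the degrees $d_1:=d_H(v_1)\le d_2:=d_H(v_p)$ have the largest sum. By Claim~\ref{circ}, $p\ge2n+2$, so $H$ has no cycle of length $p$ or $p-1$. We use P\'osa rotations. Put
\[
X:=\{v_{i-1}\mid v_1v_i\in E(H)\},\qquad Y:=\{v_{j+1}\mid v_jv_p\in E(H)\}.
\]
Then $|X|=d_1$ and $|Y|=d_2$. Each vertex of $X$ is joined to $v_p$ by a longest path, and so has degree at most $d_1$ in $H$. Likewise each vertex of $Y$ has degree at most $d_2$. A vertex of $X\cap Y$ would give a cycle of length $p-1$, and a vertex of $N_H(v_1)\cap Y$ would give one of length $p$. So both intersections are empty. Since also $v_1\notin Y$, we get $d_1+d_2\le s-2$.

Suppose that $d_1\ge n$ and $d_2\ge n+1$. If there are edges $v_1v_i$ and $v_jv_p$ with $j<i$, choose them with $i-j$ minimum. The cycle $v_1\dots v_jv_p\dots v_iv_1$ contains $v_1$, $N_H(v_1)$ and $Y\less v_{j+1}$. Its length is at least $d_1+d_2$, so it is long, which is impossible. Hence $i\le j$ for all edges $v_1v_i$ and $v_jv_p$. An edge $v_{i-1}v_{j+1}$ would then close the cycle $v_1\dots v_{i-1}v_{j+1}\dots v_pv_j\dots v_iv_1$ of length $p$. So $X$ is anti-complete to $Y$, and the complement of $G$ contains $K_{n,n+1}$. This contradiction shows that
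\[
d_1\le n-1\qquad\text{or}\qquad d_1=d_2=n .
\]

Every vertex has degree at least $d-1$ in $H$, and those of degree $d-1$ are neighbors of $u$ that lie in $L$. Therefore $d\le n+1$. If $d=n+1$, then $d_1=d_2=d-1$, so all $2n$ vertices of $X\cup Y$ are neighbors of $u$, although $2n>d$. Hence $d\le n$. Consequently $b\ge n+2$, and \eqref{sharp} holds.

If $d_1\ge d$, then both $d_1$ and $d_2$ lie between $d$ and $s-2-d=b-1$. Counting non-neighbors of the vertices in $X\cup Y$ gives
\[
2\eb(U\less u)\ge d_1(s-2-d_1)+d_2(s-2-d_2)\ge2d(b-1)\ge2(bd-n),
\]
contrary to \eqref{sharp}. So $d_1=d-1$, and $X$ consists of $d-1$ neighbors of $u$ in $L$.
\end{proof}

We now know that $b\ge n+2\ge d+2$ and that \eqref{sharp} holds. Put $\lambda:=|L|$. By Claim~\ref{rot}, $\lambda\ge d$ and $\eb(L)\le\lambda(\lambda-d)/2$, so
\[
\eb(U)\ge\lambda b-\eb(L)\ge\lambda(2b+d-\lambda)/2 .
\]
Note that $\lambda\le s\le2b-1$. If $\lambda\ge d+1$, then by concavity $\eb(U)\ge(d+1)(2b-1)/2\ge b(d+1)-n$, contrary to \eqref{sharp}. Hence $\lambda=d$. Thus $L$ is a clique, and each of its vertices has exactly one neighbor in $U\less L$. Exactly $bd$ non-edges of $G[U]$ meet $L$, so $\eb(U\less L)\le b-n-1\le|U\less L|-4$. By Theorem~\ref{Ore}(b), any two vertices of $U\less L$ are the ends of a Hamiltonian path of $G[U\less L]$.

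If $d=2$, a Hamiltonian cycle of $G[U\less L]$ has length $s-2$ and contradicts Claim~\ref{through}. So $d\ge3$. A maximal segment of $C$ inside $L$ has distinct ends $x,x'$, as no vertex of $L$ has two neighbors in $U\less L$. Their neighbors $z,z'$ in $U\less L$ are distinct, as $c>d+1$. Combine a Hamiltonian $(z,z')$-path of $G[U\less L]$ with an $(x,x')$-path on $d-1$ vertices of $L$. The result is a cycle of length $s-1$ that misses a vertex of $L$. This contradicts Claim~\ref{through} and proves Theorem~\ref{one}.\qed

\section{Proof of Theorem~\ref{two}}\label{S3}

Suppose that there is no monochromatic rich cycle. In case (ii) we may assume that $|G|=7n+2$. Let $G_1$ and $G_2$ be the spanning subgraphs of red and of blue edges. Let $\eb_i(S)$ count the non-edges of $G_i[S]$; these include all pairs inside a class.

\begin{claim}\label{bip}
Neither $G_1$ nor $G_2$ contains $K_{n,n+1}$.
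\end{claim}

\begin{proof}
Suppose that $Y$ is red-complete to $Z$, where $|Y|\ge n$ and $|Z|\ge n+1$. We may enlarge $Y$ and $Z$ to unions of classes. By Lemma~\ref{basic}(b), $Z$ spans no red edge, and every vertex outside $Y\cup Z$ is blue-complete to $Y$ or to $Z$. Let $Z'$ consist of the outside vertices that are blue-complete to $Z$, and $Y'$ of the other outside vertices.

Apply Lemma~\ref{basic}(a) in blue to the classes inside $Z$, with $\min\{|Z'|,n\}$ vertices of $Z'$ as one more class. This gives $|Z|+\min\{|Z'|,n\}\le2n$, and so $|Z\cup Z'|\le2n$. Thus $|Y\cup Y'|\ge2n+1$, and the same argument rules out $|Y|\ge n+1$. So $|Y|=n$ and $|Y'|\ge n+1$. By Lemma~\ref{basic}(b), $Y'$ spans no blue edge, and then $|Y'|\le2n$ by Lemma~\ref{basic}(a). Hence $|G|\le5n$, and we are in case (i).

Now $Z$ is a blue clique that is red-complete to $Y$, and $Y'$ is a red clique that is blue-complete to $Y$. Shrink both cliques to $n+1$ vertices. By symmetry, at least half of the edges between them are red. So a pair of vertices of $Y'$ sends on average at least $n+1$ red edges to $Z$.

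We find distinct $v,v'\in Y'$ and $z\in Z$ with at least $n+1$ red edges between $\{v,v'\}$ and $Z\less z$. If some pair sends at least $n+2$ red edges to $Z$, let $z$ be a vertex that receives the fewest of them. Otherwise every pair sends exactly $n+1$. Since $|Y'|\ge3$, we can choose a pair from which some vertex of $Z$ receives zero or two red edges, and then some $z\in Z$ receives none.

The vertices $v,v'$ have distinct red neighbors $z_1,z_2$ in $Z\less z$. Close the red path $z_1vv'z_2$ by a path that alternates between $Z\less z$ and $n-1$ vertices of $Y$. The resulting $C_{2n+1}$ spans at least $n(n-1)+(n+1)+1=n^2+2$ red edges, a contradiction.
\end{proof}

\begin{claim}\label{sparse}
For $i\in[2]$ and all $S\subseteq V(G)$ we have $\eb_i(S)\ge2n(|S|-2n)-n$. The inequality is strict if $|S|\le4n-2$.
\end{claim}

\begin{proof}
Suppose that this fails, say for red. By Theorem~\ref{one} and Claim~\ref{bip}, there are disjoint sets $A,B$ of sizes $n$ and $n+1$ with no red edge between them. By Claim~\ref{bip}, some class meets both. Every such class is blue-complete to the rest of $A\cup B$. Partition $A\cup B$ into its intersections with these classes, the remainder of $A$, and the remainder of $B$. These sets have at most $n$ vertices each and are pairwise blue-complete, contrary to Lemma~\ref{basic}(a).
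\end{proof}

\begin{claim}\label{classes}
$G$ has at most $4n$ classes.
\end{claim}

\begin{proof}
Suppose that $S$ consists of $4n+1$ vertices from distinct classes. By Claim~\ref{sparse}, each color occupies exactly $4n^2+n$ of the $8n^2+2n$ pairs in $S$. Claim~\ref{sparse} applied to the sets $S\less v$ shows that each vertex has degree at most $2n$ in each color within $S$, and so exactly $2n$. As $|S|\ge6$, there is a monochromatic triangle $T\subseteq S$, say red. Then $\eb_1(S\less T)=4n^2+n-6n=2n(2n-2)-n$, contrary to the strict inequality in Claim~\ref{sparse}.
\end{proof}

This settles case (i), so $|G|=7n+2$. Let $q\ge p$ be the sizes of the two largest classes. By Claim~\ref{classes}, $2\le p\le q\le n$.

\begin{claim}\label{big}
$q-1\ge n/18$.
\end{claim}

\begin{proof}
Suppose that $q<n/18+1$, so $n\ge19$. Take a set $Q_1$ of $p$ vertices from the largest class, and let $Q_2$ be the second largest class. Take a set $W$ of $4u$ vertices outside these two classes, where $u:=\lfloor(7n+2-2q)/4\rfloor$. Then
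\begin{equation}\label{u}
31n/18-3/4<u<7n/4 .
\end{equation}
Each vertex of $W$ is joined to $Q_1$ and $Q_2$ in one of four color patterns. Let $(\chi_1,\chi_2)$ be the most frequent pattern. For $v\in W$, let $\xi(v)$ be $1$, $0$ or $-1$ according as the pattern of $v$ agrees with $(\chi_1,\chi_2)$ in two, one or no places. At least $u$ vertices have $\xi=1$, and $\sum_W\xi\ge0$.

List $W$ in non-increasing order of $\xi$. Let $A$ be the first $u$ vertices, $D$ the next $2u$, and $A'$ the last $u$. Then $\xi=1$ on $A$. Also $\sum_D\xi\ge0$, because either $\xi\ge0$ on $D$, or $\xi=-1$ on $A'$ and $\sum_D\xi=\sum_W\xi$. Put $s:=4n-p$, so that $u\le s\le3u$. Define $x_v:=1$ on $A$, $x_v:=(s-u)/(2u)$ on $D$, and $x_v:=0$ on $A'$. Then
\[
\sum x_v=s,\qquad\sum x_v\xi(v)\ge u,\qquad\Sigma:=\sum x_v^2=u+\frac{(s-u)^2}{2u}\ge\frac{s^2}{3u}.
\]

Form $S\subseteq W$ by including each $v$ independently with probability $x_v$. For each color $i$, let $S_i$ be the union of $S$ and those $Q_j$ with $\chi_j=i$. Consider the sum $\eb_1(S_1)+\eb_2(S_2)$. A pair inside $S$ contributes $2$ if it lies in a class, and $1$ otherwise. The pairs between $v\in S$ and $Q_1\cup Q_2$ contribute $p(1-\xi(v))$. The pairs inside $Q_1\cup Q_2$ contribute at most $\binom{2p}2$. Every class that meets $W$ has at most $p$ vertices, so the expectation of the sum is at most
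\[
\frac{s^2-\Sigma}2+\frac{(p-1)\Sigma}2+p(s-u)+\binom{2p}2 .
\]
By Claim~\ref{sparse}, the expectation is at least $2n(2s+2p-4n)-2n=8n^2-2n$. Since $s^2/2+ps=8n^2-p^2/2$, we obtain
\begin{equation}\label{avg}
pu\le(p-2)\Sigma/2+2n+3p^2/2-p .
\end{equation}

If $p=2$, then \eqref{avg} says that $u\le n+2$, contrary to \eqref{u}. So $q\ge p\ge3$ and $n\ge37$. It follows that $u\ge1.7n$, $p\le n/12$ and $\Sigma\ge s^2/(3u)\ge2n$. Now \eqref{avg} gives $2u\le\Sigma+3p$, and hence
\[
1.7n\le u\le\frac{(s-u)^2}{2u}+3p\le\frac{(2.3n-p)^2}{3.4n}+3p .
\]
The last expression increases with $p$ and is less than $1.696n$ at $p=n/12$, a contradiction.
\end{proof}

Let $Q$ be a class of size $q$. By symmetry, some set $R$ of $r:=\lceil(7n+2-q)/2\rceil$ vertices is red-complete to $Q$. Note that $3n+1\le r\le4n$. For the rest of this section, edges, degrees, paths and cycles are taken in $G_1$. At most $r(q-1)/2$ pairs in $R$ lie inside a class, so Claim~\ref{sparse} for blue gives
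\begin{equation}\label{eR}
e(R)\ge2n(r-2n)-n-r(q-1)/2 .
\end{equation}

Call $S\subseteq R$ \emph{coverable} if it is the vertex set of at most $q$ disjoint paths, where a path may be a single vertex. Let $\sigma(R')$ be the largest size of a coverable subset of $R'\subseteq R$. Every cycle in $Q\cup R$ meets $R$ in a coverable set. Conversely, if $S$ is coverable and $|S|\ge q$, then some cycle has vertex set $Q\cup S$. Put
\[
a:=n-q,\qquad\rho:=\frac{n-q+1}{2n}.
\]

\begin{claim}\label{start}
$e(R)\ge\rho\binom r2$ and $\sigma(R)\ge2n+1-q$.
\end{claim}

\begin{proof}
Put $w:=q-1\ge1$. From $r\ge(7n+1-w)/2$ we get $0\le4n-r\le(n+w-1)/2$ and
\[
4r(r-2n-1)\ge(7n+1-w)(3n-1-w)=7n(3n-2w)+(w-1)(4n+w+1).
\]
Therefore, by \eqref{eR},
\[
4e(R)-4\rho\binom r2\ge\frac{wr(r-2n-1)}n-(4n-r)(4n-r+1)\ge\frac{7w(3n-2w)-(n+w)^2}4 .
\]
The numerator equals $19nw-15w^2-n^2$. It is concave in $w$ and positive at $w=n/18$ and at $w=n$. By Claim~\ref{big}, the first assertion follows.

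Suppose that $\sigma(R)\le2n-q$. Then one or two disjoint paths in $R$ cannot cover $2a+3$ vertices, since $q-2$ further single vertices would bring the total to $2n+1-q$. So the $2$-connected graph $K_2\vee G_1[R]$ has no cycle of length at least $2a+5$. Apply Theorem~\ref{Kop} and discard the edges at the two added vertices. This gives
\[
e(R)\le\max\left\{\binom{2a+1}2,\ \binom a2+a(r-a)\right\}=\frac{a(2r-a-1)}2 .
\]
But \eqref{eR} and $2r\ge6n+a+2$ yield
\begin{align*}
4e(R)-2a(2r-a-1)&\ge2r(3n-a+1)-16n^2-4n+2a^2+2a\\
&\ge(n-a)(2n-a)+8n+a+2>0,
\end{align*}
a contradiction.
\end{proof}

\begin{claim}\label{cover}
There is a coverable set $S$ with $|S|\ge2n+1-q$ and $e(S)\ge\lfloor(|S|-q)^2/4\rfloor-n+2$.
\end{claim}

\begin{proof}
By Claim~\ref{start}, there is a minimal $R'\subseteq R$ with $e(R')\ge\rho\binom{|R'|}2$ and $\sigma(R')\ge2n+1-q$. Let $S$ be a largest coverable subset of $R'$, and put $x:=|R'|$ and $\nu:=(|S|+q)/2$.

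Deleting a vertex $v$ of minimum degree from $G_1[R']$ does not decrease the edge density. So $\sigma(R'\less v)\le2n-q$, and in particular $v\in S$. The set $S\less v$ is covered by at most $q+1$ disjoint paths. Keeping the $q$ longest shows that $\frac q{q+1}(|S|-1)\le2n-q$, that is, $\nu\le n+n/q$. Consequently
\begin{equation}\label{nu}
0<1-q/\nu\le2\rho\qquad\text{and}\qquad\nu-q\le3n/2-2 .
\end{equation}

Some longest cycle of $G_1[Q\cup R']$ has vertex set $Q\cup S$ and length $2\nu$. Each vertex of $R'\less S$ sends $q$ edges to $Q$, so Theorem~\ref{Bondy} gives $e(R')-e(S)\le(\nu-q)(x-|S|)$. Hence
\[
e(S)-(\nu-q)^2\ge\rho\binom x2-(\nu-q)(x-\nu).
\]
Now $\nu(x-\nu)\le\frac14(x-\frac12)^2+\frac\nu2=\frac12\binom x2+\frac\nu2+\frac1{16}$. Multiplying by $1-q/\nu$ and using \eqref{nu}, we get
\[
(\nu-q)(x-\nu)\le\rho\binom x2+\frac{\nu-q}2+\frac1{16}<\rho\binom x2+n-1 .
\]
Thus $e(S)>(|S|-q)^2/4-n+1$, and the claim follows because $e(S)$ is an integer.
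\end{proof}

Take a smallest set $S$ as in Claim~\ref{cover}, and put $y:=|S|-q$. Suppose that $|S|>2n+1-q$. We choose a vertex $v$ to delete. If $S$ is the vertex set of at most $q-1$ disjoint paths, let $v$ have minimum degree in $G_1[S]$. Otherwise link the $q$ paths covering $S$ through $q-1$ vertices of $Q$. This gives a Hamiltonian path in a non-Hamiltonian induced subgraph of order $|S|+q-1$. By Theorem~\ref{Ore}(a), its ends have degree sum at most $|S|+q-2-2(q-1)=y$ in $G_1[S]$. Let $v$ be an end of degree at most $\lfloor y/2\rfloor$.

In both cases $S\less v$ is coverable. If $v$ has degree at most $\lfloor y/2\rfloor=\lfloor y^2/4\rfloor-\lfloor(y-1)^2/4\rfloor$ in $G_1[S]$, then $S\less v$ satisfies Claim~\ref{cover}. If not, then the degree $\delta$ of $v$ is the minimum degree of $G_1[S]$, and $e(S\less v)\ge(|S|-2)\delta/2\ge y^2/4$. So again $S\less v$ satisfies Claim~\ref{cover}, contrary to the choice of $S$.

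Therefore $|S|=2n+1-q$ and $y=2a+1$. A cycle with vertex set $Q\cup S$ has length $2n+1$ and spans at least
\[
(n-a)(n+a+1)+(a^2+a)-n+2=n^2+2
\]
red edges. This contradiction proves Theorem~\ref{two}.\qed

\section{Proof of Theorems~\ref{main} and~\ref{off}}\label{S4}

It suffices to prove Theorem~\ref{off}. By Theorem~\ref{HFS}, a rich cycle together with its chords contains cycles of all lengths $3,\dots,2n+1$.

For the lower bounds, put $h:=\lfloor\min\{\ell,k-1\}/2\rfloor$, and form $h$ disjoint pairs from the $\ell$ colors counted in the statement. Color $K_{2n}$ with an unpaired color, using color $1$ in part (b). For each pair, replace the current coloring by five copies of it, joined according to the coloring of $K_5$ in which both colors of the pair form a $5$-cycle. For each remaining color, replace the current coloring by two copies joined in that color. We obtain a Gallai $k$-coloring on $2n\cdot5^h\cdot2^{k-1-2h}=F_n(k,\ell)$ vertices. The first color has components of order $2n$, the paired colors are triangle-free, and the other colors are bipartite. So no color contains its forbidden graph.

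For the upper bounds, let $K^*$ be $K_{n,n}$ with one edge subdivided. It has $2n+1$ vertices and $n^2+1$ edges, and it contains $C_5,C_7,\dots,C_{2n+1}$. In particular $K^*\in\Theta^{n(n-2)}_{2n+1}$. Both upper bounds therefore follow from the next statement.
\begin{quote}
\emph{If a Gallai $k$-colored complete graph $G$ has no monochromatic rich cycle, and at most $\ell$ colors contain $K^*$, then $|G|\le F_n(k,\ell)$.}
\end{quote}
We prove it by induction on $k$. The case $k=1$ is clear, and the case $k=2$ is Theorem~\ref{two}(i). Let $k\ge3$, put $F:=F_n(k,\ell)$, and suppose that $|G|>F$.

\begin{claim}\label{merge}
Let $S\subseteq V(G)$, $\emptyset\ne I\subset[k]$ and $j\in[k]\less I$. Suppose that, in the graph on $S$ formed by the colors in $I\cup\{j\}$, every component that uses a color in $I$ has at most $2n$ vertices. Then $|S|\le F_n(k-|I|,\ell_I)$, where $\ell_I$ is the number of colors outside $I$ that contain $K^*$ in $G$. In particular $|S|\le F/2^{|I|}$.
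\end{claim}

\begin{proof}
On $S$, change all colors in $I$ to $j$. Merging colors creates no rainbow triangle. Every recolored edge lies in a component of color $j$ with at most $2n$ vertices, so no new monochromatic rich cycle or $K^*$ appears. Now apply the induction hypothesis.
\end{proof}

For a nonempty set $M\subseteq V(G)$, let $N_i(M)$ be the set of vertices that are $i$-complete to $M$. Call $M$ a \emph{module} if these sets cover $V(G)\less M$. Since there is no rainbow triangle,
\begin{equation}\label{ij}
\text{every edge between $N_i(M)$ and $N_j(M)$, where $i\ne j$, has color $i$ or $j$.}
\end{equation}
Choose a minimal module $M$ such that $|M|\ge n+1$ and each set $X_i:=N_i(M)$ has at most $n-1$ vertices. This is possible because $V(G)$ is such a module. Apply Theorem~\ref{Gallai} to $M$. We may assume that only the colors $1$ (red) and $2$ (blue) occur between parts. Put $W:=M\cup X_1\cup X_2$. Then
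\[
|W|\ge n\cdot2^k+1-(k-2)(n-1)\ge7n+2 .
\]

A \emph{block} is the vertex set of a component of the graph on $W$ formed by the colors $3,\dots,k$. By \eqref{ij}, each block lies in $X_1$, in $X_2$, or in a part of $M$. If $xy$ is an edge of color at least $3$ in a block, and $v\in W$ is outside that block, then $vx$ and $vy$ are both red or both blue. Hence any two blocks are red-complete or blue-complete.

Call a block \emph{large} if it has at least $n+1$ vertices. By Theorem~\ref{two}(ii), there is a large block. Every large block $V$ is a module properly contained in $M$, and $N_j(V)=X_j$ for $j\ge3$. The sets $R(V):=N_1(V)$ and $B(V):=N_2(V)$ partition $W\less V$. By the minimality of $M$, one of them has at least $n$ vertices.

\begin{claim}\label{both}
If $V$ is a large block, then $|R(V)|\ge2n+1$ and $|B(V)|\ge2n+1$.
\end{claim}

\begin{proof}
Write $R:=R(V)$ and $B:=B(V)$. By symmetry, suppose that $|B|\le|R|$ and $|B|\le2n$. Then $|R|\ge n$, so $V$ spans no red edge by Lemma~\ref{basic}(b). If $|R|=n$, then Claim~\ref{merge} gives $|G|\le F/2+kn\le F$, a contradiction.

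So $|R|\ge n+1$, and $R$ spans no red edge either. We have $R=X_1\cup(R\cap M)$, where $R\cap M$ is nonempty and red-complete to $X_1$. Hence $X_1=\emptyset$ and $R\subseteq M$. Partition $V(G)$ into
\[
S_1:=R\cup X_3\qquad\text{and}\qquad S_2:=V\cup B\cup X_4\cup\dots\cup X_k .
\]
All red edges in $S_1$ lie in $X_3$, which is $3$-complete to $R$. So Claim~\ref{merge} applies to $S_1$ with $I=\{1\}$ and $j=2$. By \eqref{ij}, no edge between two of the sets $V,B,X_4,\dots,X_k$ has color $1$ or $3$. Among these sets, $V$ spans no red edge and the others have at most $2n$ vertices. So Claim~\ref{merge} applies to $S_2$ with $I=\{1\}$ and $j=3$. Thus $|G|\le F/2+F/2$, a contradiction.
\end{proof}

By Claim~\ref{both} and Lemma~\ref{basic}(b), if $V$ is a large block, then $R(V)$ spans no red edge, $B(V)$ spans no blue edge, and $V$ spans neither. Let $m$ be the number of blocks, and let $F':=F_n(k-2,\ell_{\{1,2\}})\ge2n$ be the bound in Claim~\ref{merge} for $I=\{1,2\}$. Then every block has at most $F'$ vertices.

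\begin{claim}\label{five}
There are at least three large blocks, and $mF'\le F$.
\end{claim}

\begin{proof}
Let $V$ be a large block. The blocks in $R(V)$ are pairwise blue-complete, so one of them, say $V'$, is large by Claim~\ref{both} and Lemma~\ref{basic}(a). The set $R(V)\less V'$ lies in $R(V)\cap B(V')$. It spans no red or blue edge, and so contains at most one block. In the same way, $B(V)$ consists of a large block $V''$ and at most one other block. Hence $m\le5$. Since $4F'\le F$, we may assume that $m=5$.

Consider the $2$-colored $K_5$ whose vertices are the blocks. Each of its triangles contains a large block, and so is not monochromatic. Thus each color forms a $5$-cycle. Taking $n-1$ vertices from each of $V$ and $V'$, and one vertex from each other block, gives a red $K^*$. Using $V''$ in place of $V'$ gives a blue $K^*$. Therefore $\ell_{\{1,2\}}\le\ell-2$, and $5F'\le5F_n(k-2,\ell-2)=F$.
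\end{proof}

It remains to account for $X_3,\dots,X_k$. Let $V$ and $V'$ be distinct large blocks. If $k=3$, then $V$ is a clique in color $3$ that is $3$-complete to $X_3$, so $|V\cup X_3|\le2n\le F'$ by Lemma~\ref{basic}(a). If $k\ge4$, apply Claim~\ref{merge} with $I=\{1,2\}$ to $V\cup X_3$ with $j=4$, and to $V'\cup X_4\cup\dots\cup X_k$ with $j=3$. This is allowed because, by \eqref{ij}, each component that uses red or blue lies in a single set $X_i$. So both sets have at most $F'$ vertices.

In either case $V(G)$ is a union of $m$ sets of size at most $F'$. By Claim~\ref{five}, $|G|\le F$. This contradiction finishes the induction and proves Theorems~\ref{main} and~\ref{off}.\qed

\end{document}
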